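\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Pair}{Pair}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\hocolim}{hocolim}

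\begin{document}

\title{\bf Strict Lie II for Simplicial Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Lie's second theorem for simplicial manifolds in a strict form. Every morphism between the higher Lie algebroids of two simplicial manifolds is exactly the derivative of a germ of a simplicial map, and we parametrize all such germs. It follows that a simplicial manifold is determined near its units, up to isomorphism, by its higher Lie algebroid. For higher Lie groupoids with sufficiently connected source fibers, the germs extend to \'etale hypercovers. Our main tool is a nonlinear version of the higher cleavages of del Hoyo and Trentinaglia.
\end{abstract}

\tableofcontents

\section{Introduction}

Lie theory replaces smooth symmetries by infinitesimal ones, and Lie's second theorem says how little is lost in the process. Its local form states that every morphism of Lie algebras comes from a morphism of local groups, so groups with the same algebra are isomorphic near the identity. Its global form extends the morphism when the domain is simply connected. Both forms hold for Lie groupoids \cite{mx,mm,cms}.

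In higher Lie theory, groupoids give way to simplicial manifolds, and algebroids to non-negatively graded dg manifolds. \v Severa \cite{se} defined a differentiation functor $G\mapsto A_G$, which is now known to make sense for every simplicial manifold \cite{lrwz,do,cdh}. Much work has gone into integrating objects \cite{ge,he,ss,rw}, and less is known about morphisms. Rogers and Wolfson ask for a second theorem for higher Lie groups and announce one \cite{rw}, see also \cite{ro}, and Lackman proposes a version for higher groupoids \cite[\S2.2]{la}.

The basic questions are whether every morphism $A_G\to A_H$ is the derivative of a simplicial map, and whether $A_G$ determines $G$ near its units. The classical proofs do not apply. A simplicial map is not determined by its derivative, so its graph cannot be found as a leaf of a foliation. Nor can we simply extend it from the boundary of each simplex, because the spaces of boundaries are singular and a boundary need not have a filling. Here we answer both questions affirmatively.

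We borrow the key idea of del Hoyo and Trentinaglia \cite{dht}. They split a simplicial vector bundle by choosing a {\it cleavage}, a single family of distinguished fillings that serves several horns at once, and by rebuilding each simplex from the sub-simplices that contain a fixed vertex. First, we apply a nonlinear version of this to the space $L_pG$ of $p$-simplices with an extra infinitesimal vertex. Rebuilding from the vertex $p$ shows that $L_pG$ is fiberwise contractible, and rebuilding from the extra vertex shows that it is a bundle over its boundary. Then, using the first description for $G$ and the second for $H$, we reduce integration to a sequence of ordinary differential equations. We write $\hat G$ for the germ of $G$ along its units.

\begin{theorem}\label{thm:main}
Let $G,H$ be simplicial manifolds and let $\phi:A_G\to A_H$ be a morphism of higher Lie algebroids.
\begin{enumerate}[a)]
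\item There is a simplicial map $f:\hat G\to\hat H$ with $\Lie(f)=\phi$. It is unique up to a homotopy fixing the units, and it is an isomorphism if and only if $\phi$ is.
\item Suppose that $G$ is a source $N$-connected higher Lie groupoid and that $H$ is a Lie $N$-groupoid. Then each such $f$ extends to a simplicial map $G'\to H$, where $G'\to G$ is an \'etale hypercover with $\hat G'=\hat G$. The resulting map of stacks depends, up to homotopy, only on $\phi$.
\end{enumerate}
\end{theorem}

Part a) requires no Kan condition, no bound on the degrees and no hypothesis on the base map. Theorem \ref{thm:local} refines it by identifying the set of all integrations of $\phi$ with an explicit vector space. In part b), the connectivity cannot be lowered and the hypercover cannot be omitted, see Example \ref{ex:sharp}.

For Lie groupoids we recover the classical theorems, which Zhu extended to \'etale stacky groupoids \cite{zh}. For $H=K(\R,N)$ we obtain the integration of cocycles, the subject of the higher van Est theorem of Cabrera and del Hoyo \cite{cdh}. Our local proof is a nonlinear counterpart of the double complex arguments used there and in \cite{lm,ms}. Two other results are close to ours. \v Severa and \v Sira\v n \cite{ss} build particular local integrations over coordinate charts, and show that these are unique up to isomorphism and functorial up to homotopy. Our theorem concerns arbitrary simplicial manifolds over arbitrary bases. Nuiten \cite{nu} gives a criterion for integrating maps of Lie algebroids to maps of derived stacks, which is the homotopical precedent for b). His algebroids come from formal moduli problems and are defined up to quasi-isomorphism, so that setting does not see the isomorphism type of $\hat G$ or the equation $\Lie(f)=\phi$. To our knowledge, these strict statements are new.

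\smallskip

{\bf Organization:} Section 2 introduces cleavages for simplicial germs. Section 3 recalls differentiation and gives the two descriptions of $L_pG$. Section 4 solves the differential equations, and Section 5 proves the local half of the theorem. Section 6 extends germs to maps of stacks, and Section 7 turns these into simplicial maps, proving the global half. Section 8 collects some questions.

\section{Simplicial germs and their cleavages}

This section fixes our conventions on germs, defines cleavages near the units of a simplicial manifold, and uses them to parametrize the fillings of a horn.

\medskip

Manifolds are finite-dimensional, Hausdorff and second countable. A {\bf germ} $(X,S)$ is a manifold $X$ considered near a closed submanifold $S$, its {\bf support}. Maps of germs are germs of smooth maps of pairs. A {\bf graded germ} has in addition a sheaf of graded-commutative algebras on $S$, locally free over $C^\infty_X|_S$ on coordinates of degrees $-1,1,2,\dots$, with finitely many in each degree. Maps are given in coordinates by substituting homogeneous functions. A {\bf dg germ} is a graded germ without negative coordinates, with a degree $1$ vector field $Q$ such that $Q^2=0$. If moreover $S=X$, it is a {\bf higher Lie algebroid}.

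Let $G$ be a simplicial manifold. As in \cite{dht}, we write $d_i$ for the faces, $u_j$ for the degeneracies, $x_i$ for the vertices, $g|_\alpha$ for the face of $g$ spanned by $\alpha\subset[n]$, and $d_{n,k}:G_n\to G_{n,k}$ for the horn maps. We call $G$ a {\bf higher Lie groupoid} if the horn maps are surjective submersions, and a {\bf Lie $N$-groupoid} if they are also bijective for $n>N$.

The units $M=G_0$ sit in each $G_n$ as the totally degenerate simplices, and the germs $(G_n,M)$ form a simplicial germ $\hat G$. A {\bf local morphism} is a simplicial map $\hat G\to\hat H$. Given a graded germ $T$, we write $G_n(T)$ for the set of maps $T\to(G_n,M)$. The {\bf core} of $G$ consists of the bundles
$$E_n=TG_n|_M\Big/\sum_j u_j(TG_{n-1}|_M),\qquad n\geq1.$$

\begin{definition}
A {\bf cleavage} for $\hat G$ is a sequence of germs along $M$ of sections $c_n$ of $x_0^*E_n\to G_n$, $n\geq1$, such that $c_n$ vanishes on the degenerate simplices and its derivative along $M$ is the projection $TG_n|_M\to E_n$. We usually drop the index $n$.
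\end{definition}

The zero set of $c$ plays the role of a normal cleavage in the sense of \cite{dht}. Such maps also appear in the construction of frames in \cite[\S2]{cdh}, where they are used with the horns at the vertex $0$. We will need them with the other horns.

\begin{lemma}\label{lem:extend}
Given functions $\beta_0,\dots,\beta_{n-1}$ on $G_{n-1}$ with $\beta_ju_i=\beta_iu_{j-1}$ for $i<j$, there is a function $b$ on $G_n$ with $bu_j=\beta_j$ for all $j$. Moreover, $\hat G$ admits a cleavage.
\end{lemma}

\begin{proof}
Start with any $b_0$ and set $b_{j+1}=b_j+(\beta_j-b_ju_j)d_{j+1}$. Then $b_{j+1}u_j=\beta_j$. If $i<j$ and $b_ju_i=\beta_i$, the correction term composed with $u_i$ is $(\beta_ju_i-b_ju_iu_{j-1})d_j=0$. So $b=b_n$ works.

To obtain $c_n$, use a tubular neighborhood to find a section $b_0$ of $x_0^*E_n$ that vanishes on $M$ and has the required derivative, and run the recursion with $\beta_j=0$. This makes sense because $u_jd_{j+1}$ preserves $x_0$. It does not change the derivative along $M$, which kills the degenerate vectors.
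\end{proof}

\begin{proposition}\label{prop:horn}
Let $c$ be a cleavage, $T$ a graded germ, $n\geq1$ and $0\leq k\leq n$. Given an $(n,k)$-horn in $G_\bullet(T)$, the map $g\mapsto c(g)$ is a bijection from its fillings to the degree $0$ sections of $x_0^*E_n$ over $T$ whose values at the points of the support are zero.
\end{proposition}

When $n=k=1$ the horn does not contain $x_0$. In that case the statement is to be read locally over $M$, in a trivialization of $E_1$.

\begin{proof}
The claim is local over $M$, and we use induction on $n$. The horn $\Lambda^k[n]$ is obtained from the vertex $k$ by attaching the proper faces that contain $k$, in order of dimension, each along its horn at $k$. By induction, the horns are represented near $x\in M$ by a germ of a manifold. Its tangent space at $x$ is the horn space $W_{n,k}$ of the simplicial vector space $W=T_xG_\bullet$.

The span of the degenerate vectors in $W_n$ maps isomorphically onto $W_{n,k}$. This is \cite[\S3]{dht} for $k<n$, and follows for $k=n$ by reversing the order of the vertices. Hence $(d_{n,k},c)$ has invertible derivative at $x$, and the inverse function theorem applies.
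\end{proof}

In particular, horns can always be filled near the units, as proven by Dorsch \cite{do}. We will often use that a filling with $c=0$ must coincide with any degenerate filling of the same horn.

\section{Differentiation and infinitesimal cones}

We review \v Severa's differentiation and place it at the bottom of a simplicial object of cones. A cleavage then gives two systems of coordinates on these cones.

\medskip

Let $D$ be the odd line, with a coordinate $\theta$ of degree $-1$. We think of the pair groupoid of $D$ as an infinitesimal vertex, and consider maps to $G$ from its join with $\Delta[p]$.

\begin{definition}
For $p\geq-1$, an {\bf infinitesimal cone} $z\in L_pG(T)$ is a sequence of simplices
$$z(\theta_0,\dots,\theta_q)\in G_{p+1+q}(T\times D^{q+1}),\qquad q\geq0,$$
such that $u_{p+1+i}$ acts by repeating $\theta_i$ and, for $q\geq1$, $d_{p+1+i}$ acts by omitting $\theta_i$. We set $A_G=L_{-1}G$. A local morphism $f$ induces maps $L_pf$ by composition, and its {\bf derivative} is $\Lie(f)=L_{-1}f$.
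\end{definition}

The functor $A_G$ is the one of \cite{se}. It is shown in \cite{cdh} to agree with the higher Lie algebroid constructed there. The cones carry the following operators.
\begin{itemize}
\item The maps $d_i,u_j$ with $i,j\leq p$ make $L_\bullet G$ a simplicial object augmented over $A_G$.
\item For $p\geq0$, the {\bf base} $\epsilon(z)=d_{p+1}z(\theta_0)\in G_p(T)$ does not depend on $\theta_0$, as one sees from the front face of $z(\theta_0,\theta_1)$. The map $\epsilon$ is simplicial.
\item Each $\eta\in D(T)$ acts by the {\bf translation} $(\tau_\eta z)(\theta_0,\dots,\theta_q)=z(\theta_0+\eta,\dots,\theta_q+\eta)$. Translations commute with $d_i,u_j$ and preserve $\epsilon$.
\item The {\bf extra degeneracy} $w:L_{p-1}G\to L_pG$ is $(wz)(\theta_0,\dots,\theta_q)=z(0,\theta_0,\dots,\theta_q)$. It satisfies $d_pw=\id$ and $d_iw=wd_i$ for $i<p$. It does not commute with translations.
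\end{itemize}
On a representable functor, an action of $D$ is the same as a homological vector field $Q$, through $\tau_\eta^*=1+\eta Q$. A map preserves $Q$ exactly when it is equivariant.

Fix a cleavage. Given $z\in L_pG(T)$ and a nonempty $\alpha\subset[p]$, write $z_\alpha(\theta_0,\dots,\theta_q)$ for the face spanned by $\alpha$ and the last $q+1$ vertices. It is degenerate when $\theta_i=\theta_{i+1}$, so there is a unique expression
\begin{equation}\label{eq:coord}
c\big(z_\alpha(\theta_0,\dots,\theta_q)\big)=(\theta_1-\theta_0)\cdots(\theta_q-\theta_{q-1})\,(a_{\alpha,q}+\theta_0\,b_{\alpha,q}).
\end{equation}
Here $a_{\alpha,q}$ and $b_{\alpha,q}$ are sections of $x_{\min\alpha}^*E_{|\alpha|+q}$ over $T$, of degrees $q$ and $q+1$. Translation by $\eta$ adds $\eta\, b_{\alpha,q}$ to $a_{\alpha,q}$. We call $a_q=a_{[p],q}$ the {\bf top components}. In the next two statements, the components of degree $0$ range over the germ of the zero section.

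\begin{proposition}\label{prop:source}
For $p\geq0$, the base $\epsilon$ and the components $a_{\alpha,q},b_{\alpha,q}$ with $p\in\alpha$ and $q\geq0$ are coordinates on $L_pG$. Thus $L_pG$ is a dg germ, with $Q\epsilon=0$ and $Qa_{\alpha,q}=b_{\alpha,q}$.
\end{proposition}

\begin{proof}
Given $g\in G_p(T)$ and values for the components, we construct the simplices $z_\alpha(\theta_0,\dots,\theta_q)$ with $p\in\alpha$ by induction on their dimension, starting from $z_\alpha=g|_\alpha$ for $q=-1$. The horn at the vertex $p$ consists of simplices of the same kind, which are already defined and compatible. By Proposition \ref{prop:horn}, it has a unique filling satisfying \eqref{eq:coord}.

The face conditions hold by construction. The simplex $z_\alpha(\dots,\theta_i,\theta_i,\dots)$ has $c=0$, and by induction it has the same horn as the corresponding degeneracy of $z_\alpha(\dots,\theta_i,\dots)$. So the two agree, and $z=z_{[p]}$ is the unique cone with the given data.
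\end{proof}

The {\bf boundary} of a cone is $\partial z=(d_0z,\dots,d_pz)$. It belongs to the functor $\partial L_pG$ of tuples $(z_i)$ in $L_{p-1}G$ with $d_iz_j=d_{j-1}z_i$ for $i<j$. In particular $\partial L_0G=A_G$.

\begin{proposition}\label{prop:target}
For $p\geq0$, there is a unique cone with prescribed boundary and prescribed top components $(a_q)_{q\geq0}$. For $p=0$ this is to be read in local trivializations of the core. Moreover, $A_G$ is represented by $\bigoplus_{q\geq1}E_q[q]$.
\end{proposition}

\begin{proof}
A cone $z$ gives simplices $y_q(\theta_1,\dots,\theta_q)=z(0,\theta_1,\dots,\theta_q)$, $q\geq0$. On them $d_{p+1+i}$ omits $\theta_i$ for $i\geq1$, and $u_{p+1+i}$ repeats $\theta_i$ for $i\geq0$, where $\theta_0=0$. Conversely, the simplicial identities show that every such sequence comes from a unique cone, namely
$$z(\theta_0,\dots,\theta_q)=d_{p+1}y_{q+1}(\theta_0,\dots,\theta_q).$$
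Its boundary is $(z_i)$ exactly when $d_iy_q=z_i(0,\theta_1,\dots,\theta_q)$ for all $i\leq p$ and all $q$.

So the horn of $y_q$ at the vertex $p+1$ is determined by the boundary and by $y_{q-1}$. By Proposition \ref{prop:horn}, it has a unique filling with $c(y_q)=\theta_1\cdots\theta_q\,a_q$, which is \eqref{eq:coord} at $\theta_0=0$. The degeneracy conditions follow by induction as before, since both sides have the same horn and $c=0$. For $p=-1$ the same argument applies, with $y_0\in M(T)$ arbitrary.
\end{proof}

The case $p=-1$ is the horn-filling argument of \cite{se}.

To produce homotopies we need parameters. Let $V$ be a finite-dimensional vector space, and regard $\Pair(V)_n=V^{n+1}$ as a germ with full support. From now on we write
$$X=\hat G\times\Pair(V),\qquad X^0=M\times\Pair(V),$$
so that $X^0$ is the support of $X$. The main case is $V=0$. A cone in $\Pair(V)$ consists of points $v_0,\dots,v_p$ and a map $\theta\mapsto v_p+a+\theta b$. Hence $A_X=A_G\times T[1]V$. For $p\geq0$, the dg germ $L_pX$ is the germ of a graded vector bundle over $X_p$, with fiber coordinates $(r,Qr)$. Here $r$ runs over the components of the $a_{\alpha,q}$ with $p\in\alpha$ and of the vector $a\in V$. We call the $r$ {\bf radial coordinates}, and write $I$ for the ideal they generate.

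\begin{lemma}\label{lem:loci}
The maps $u_j:L_{p-1}X\to L_pX$ and $L_pX^0\to L_pX$ pull back radial coordinates to linear combinations of radial coordinates. The map $w$ is an isomorphism of $L_{p-1}X$ onto the locus $\{r=0\}\subset L_pX$. The top components vanish on the images of $u_j$ and $w$.
\end{lemma}

\begin{proof}
Everything is clear for the factor $\Pair(V)$, so we work with $G$. Since $j<p$, the surjection $[p]\to[p-1]$ that defines $u_j$ sends $p$ to $p-1$. Then $u_j^*a_{\alpha,q}$ is a radial coordinate if this surjection is injective on $\alpha$, and is zero otherwise, in particular for $\alpha=[p]$. On $M$ all the components vanish.

If $p\in\alpha$, the simplex $(wz)_\alpha(0,\theta_1,\dots,\theta_q)$ is degenerate, so $r=0$ on the image of $w$. Conversely, let $z$ have $r=0$. We show that $z=wd_pz$ by induction on $p$. For $i<p$ the cone $d_iz$ also has $r=0$, so $d_iz=wd_{p-1}d_iz=d_iwd_pz$. The faces $d_p$ agree as well. Both cones have vanishing top components, and Proposition \ref{prop:target} shows that they are equal.
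\end{proof}

\section{Radial lifting}

Here we solve the differential equation behind our construction. It is a nonlinear Poincar\'e lemma, in which a solution is determined by its radial component.

\medskip

Fix $p\geq0$, and write $L=L_pX$ and $L^0=L_pX^0$, possibly restricted to an open subset of $M$. The {\bf contraction} $h:T[1]\R\times L\to L$ is the dg map over $X_p$ with
$$h^*r=tr,\qquad h^*(Qr)=t\,Qr+dt\,r.$$
Let $\iota$ be the derivation of degree $-1$ that kills $r$ and the functions on $X_p$, and sends $Qr$ to $r$. Write $\iota_t$ for the derivative with respect to $dt$. Then $\iota^2=0$, the image of $\iota$ lies in $I$, $\iota(I)\subset I^2$, and
\begin{equation}\label{eq:euler}
t\,\iota_t\,h^*=h^*\iota.
\end{equation}
By Lemma \ref{lem:loci}, both $h$ and $\iota$ commute with the maps $u_j$ and with restriction to $L^0$.

Consider a map of dg germs $P\to L$, where $P$ has the coordinates of $L$ and further coordinates $a^i$, those of degree $0$ vanishing on the support. Write $Qa^i=B^i$. A {\bf dg section} is a family of functions $\sigma^i$ on $L$, the pullbacks of the $a^i$, such that $Q\sigma^i=B^i(\sigma)$.

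\begin{proposition}\label{prop:lift}
\leavevmode
\begin{enumerate}[i)]
\item A dg section $\sigma$ with components in $I$ is determined by $\iota\sigma$.
\item Suppose that $0$ is a dg section over $L^0$. Let $\gamma^i\in I^2$ have degree $\deg a^i-1$, with $\iota\gamma=0$ and $\gamma|_{L^0}=0$. Then there is a dg section $\sigma$ with components in $I$ and $\iota\sigma=\gamma$.
\end{enumerate}
\end{proposition}

The passage from \eqref{eq:ode} below to the full equation is a relative version of the homotopy lemma of \cite[\S3]{ss}. We include the argument.

\begin{proof}
Pull $P$ back along $h$ and write $h^*B=B_0+dt\,B_1$. The formula for $h$ shows that $B_1$ lies in the ideal generated by $r$. A section over $T[1]\R\times L$ has the form $\tilde\sigma=\sigma_t+dt\,\gamma_t$, and the $dt$-component of the equation $Q\tilde\sigma=(h^*B)(\tilde\sigma)$ is
\begin{equation}\label{eq:ode}
\frac{d\sigma_t}{dt}=Q\gamma_t+B_1(\sigma_t)+\sum_j\gamma_t^j\,\frac{\partial B_0}{\partial a^j}(\sigma_t),
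\end{equation}
where $Q$ now acts only on $L$. Given $\gamma_t$, expand $\sigma_t$ in the coordinates of positive degree. In degree $0$ we get a finite system of ordinary differential equations with parameters. In each degree $d>0$ we get a finite inhomogeneous linear system, whose coefficients involve only the unknowns of lower degree. Hence a dg section is determined by its value at $t=0$ and its $dt$-component. The same reasoning gives this uniqueness over $T[1]\R\times L'$ for any dg germ $L'$.

If $\sigma$ is as in i), then $h^*\sigma$ vanishes at $t=0$, and by \eqref{eq:euler} its $dt$-component is $t^{-1}h^*\iota\sigma$. This proves i).

For ii), put $\gamma_t=t^{-1}h^*\gamma$. It is smooth because $\gamma\in I$, and it does not contain $dt$ because $\iota\gamma=0$. We solve \eqref{eq:ode} with $\sigma_0=0$. Zero is a solution over $L^0$, which contains the support $S$ of $L$. So the system in degree $0$ has a solution near $\R\times S$ that vanishes on $\R\times S$, and the linear systems can then be solved in turn. Since $\gamma_t\in I^2$, the right side of \eqref{eq:ode} lies in $I$, and so does $\sigma_t$.

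Let $R=Q\tilde\sigma-(h^*B)(\tilde\sigma)$. By \eqref{eq:ode}, it does not contain $dt$. At $t=0$ it vanishes, being a function of positive degree pulled back from $X_p$. The operator $Q\tilde\sigma^*-\tilde\sigma^*Q$ is a derivation along $\tilde\sigma^*$ that kills the functions on $T[1]\R\times L$ and sends $a^j$ to $R^j$. Applying it to $h^*B^i$ and using $QB^i=0$, we get
$$QR^i=-\sum_jR^j\,\frac{\partial (h^*B^i)}{\partial a^j}(\tilde\sigma).$$
The $dt$-component of this identity is a homogeneous linear differential equation for $R$, finite in each degree. Thus $R=0$ and $\tilde\sigma$ is a dg section.

Set $\sigma=\sigma_1$. Over $T[1]\R^2\times L$, compare the dg sections $\tilde\sigma(st,z)$ and $\tilde\sigma(s,h(t,z))$. They cover the same map $h(st,z)$, they vanish at $s=0$, and both have $ds$-component $s^{-1}\gamma(h(st,z))$. By uniqueness they agree, and at $s=1$ this says that $\tilde\sigma=h^*\sigma$. Now \eqref{eq:euler} gives $h^*\iota\sigma=h^*\gamma$, and at $t=1$ we obtain $\iota\sigma=\gamma$.
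\end{proof}

\section{Integrating morphisms near the units}

We first recognize local morphisms by their effect on cones. We then construct that effect one dimension at a time, and deduce the local half of the Main Theorem.

\medskip

A {\bf tower} is a sequence of dg maps $F_p:L_pX\to L_pH$, $p\geq-1$, that commutes with the faces, the degeneracies and $w$.

\begin{proposition}\label{prop:tower}
The assignment $f\mapsto(L_pf)_p$ is a bijection from simplicial maps $X\to\hat H$ to towers.
\end{proposition}

\begin{proof}
We have $\epsilon\circ L_pf=f_p\epsilon$, and $\epsilon$ has a section, so the assignment is injective.

Let $F$ be a tower and $p\geq0$. The map $\epsilon F_p:L_pX\to H_p$ is invariant under translations. A function of degree $0$ killed by $Q$ has a pullback along $h$ that does not depend on $t$, so it is a function on $X_p$. Therefore $\epsilon F_p=f_p\epsilon$ for a unique $f_p:X_p\to\hat H_p$. The maps $f_p$ are simplicial because $\epsilon$ and $F$ are.

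For $\eta\in D(T)$, the operator $w_\eta=\tau_{-\eta}w\tau_\eta$ inserts $\eta$ as the first variable, and it commutes with $F$. Over $T\times D^{q+1}$ we have
$$z(\theta_0,\dots,\theta_q)=\epsilon\,w_{\theta_q}\cdots w_{\theta_0}z.$$
It follows that $(F_pz)(\theta_0,\dots,\theta_q)=f_{p+1+q}\big(z(\theta_0,\dots,\theta_q)\big)$ for every $p\geq-1$. Thus $F_p=L_pf$.
\end{proof}

Fix cleavages for $\hat G$ and $\hat H$, write $E'$ for the core of $H$, and fix a smooth map $\phi_0:M\to H_0$. It defines a simplicial map $X^0\to M\to\hat H$. We write $\Hom_{\phi_0}(X,\hat H)$ for the simplicial maps that extend it, and $\Hom_{\phi_0}(A_X,A_H)$ for the dg maps that extend its derivative. When $V=0$, these are simply the maps with base map $\phi_0$.

\begin{definition}
For $p\geq0$, the space of {\bf radial data} $\Gamma_p$ is the vector space of sequences $\gamma=(\gamma_q)_{q\geq1}$, where $\gamma_q$ is a section of $(\phi_0x_0)^*E'_{p+1+q}$ over $L_pX$ of degree $q-1$, such that
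$$\gamma\in I^2,\qquad\iota\gamma=0,\qquad\gamma|_{L_pX^0}=0,\qquad u_j^*\gamma=0\quad(0\leq j<p).$$
\end{definition}

\begin{theorem}\label{thm:local}
Let $a$ denote the top components on $L_pH$. There is a bijection
$$\Hom_{\phi_0}(X,\hat H)\longrightarrow\Hom_{\phi_0}(A_X,A_H)\times\prod_{p\geq0}\Gamma_p,\qquad
f\longmapsto\Big(\Lie(f),\ \big(\iota\,(L_pf)^*a\big)_p\Big),$$
which is natural with respect to affine maps of $V$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:tower}, we must describe the towers that start with a given $F_{-1}$ and are induced by $\phi_0$ on $L_\bullet X^0$. Suppose that $F_{-1},\dots,F_{p-1}$ satisfy all the conditions that involve only them. We will show that the possible choices of $F_p$ correspond to the elements of $\Gamma_p$.

The maps $F_{p-1}d_i$ define an equivariant map $L_pX\to\partial L_pH$. Let $P\to L_pX$ be the pullback of $L_pH\to\partial L_pH$ along it. By Proposition \ref{prop:target}, $P$ is a dg germ with the top components $a$ as local fiber coordinates. The dg maps $F_p$ that commute with the faces are the dg sections $\sigma=F_p^*a$ of $P$. Three conditions remain:
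\begin{enumerate}[(1)]
\item $F_pw=wF_{p-1}$;
\item $F_pu_j=u_jF_{p-1}$ for $0\leq j<p$;
\item $F_p|_{L_pX^0}$ equals the map induced by $\phi_0$.
\end{enumerate}
In each of them the two sides have the same boundary, by the inductive hypothesis and the simplicial identities. The right sides have vanishing top components, by Lemma \ref{lem:loci} applied to $H$ and because $c$ vanishes on the units. By Proposition \ref{prop:target}, and by the description of the image of $w$ in Lemma \ref{lem:loci}, the three conditions are equivalent to
$$\sigma\in I,\qquad u_j^*\sigma=0,\qquad\sigma|_{L_pX^0}=0.$$
The right sides of (2) and (3) are dg maps, so $0$ is a dg section of $u_j^*P$ and of $P|_{L_pX^0}$.

If $\sigma$ satisfies these conditions, then $\iota\sigma\in\Gamma_p$, and $\iota\sigma$ determines $\sigma$ by Proposition \ref{prop:lift} i). Conversely, let $\gamma\in\Gamma_p$, put $\gamma_0=0$, and work over an open subset of $H_0$ where $E'$ is trivialized. Proposition \ref{prop:lift} ii) gives a dg section $\sigma\in I$ with $\iota\sigma=\gamma$. Then $u_j^*\sigma$ is a dg section with components in $I$, and $\iota u_j^*\sigma=u_j^*\gamma=0$. By part i) it is zero. In the same way $\sigma|_{L_pX^0}=0$.

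We still have to glue these local solutions. Each of them satisfies $x_0\epsilon F_p=\phi_0x_0\epsilon$. For $p>0$ this follows by induction from the face $d_p$. For $p=0$, the map $\epsilon F_0$ is a function on $X_0$, as in the proof of Proposition \ref{prop:tower}, and (1) shows that it is $\phi_0$. So $F_p^*a$ is a section of $(\phi_0x_0)^*E'$, and the equation $\iota F_p^*a=\gamma$ does not depend on the trivialization. By uniqueness, the local solutions agree on overlaps.

Naturality holds because affine maps of $V$ commute with $\iota$.
\end{proof}

We call a local morphism {\bf flat} if its radial data vanish. Differentiation is thus a bijection from flat local morphisms to morphisms of higher Lie algebroids. This parallels the bijection in \cite{dht} between weakly flat morphisms and morphisms of representations up to homotopy.

\begin{example}
\leavevmode
\begin{enumerate}[a)]
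\item If $H$ is a Lie groupoid, then $E'_n=0$ for $n\geq2$. There are no radial data, and each $\phi$ has exactly one local integration.
\item Let $G$ be the group $\R^m$ and let $H=K(\R,2)$, so that $A_H=\R[2]$. A local morphism is a germ of a normalized $2$-cocycle. The only radial data are those in $\Gamma_0$, the germs of functions on $\R^m$ that vanish to second order at the origin. This matches the fact that such a cocycle is, in a unique way, the sum of a skew form and the coboundary of such a function.
\end{enumerate}
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:main} a)]
Existence is Theorem \ref{thm:local} with $V=0$.

Let $f,f'$ be integrations of $\phi$ with radial data $\gamma,\gamma'$. Take $V=\R$, and let $v_0$ be the $V$-coordinate of the first vertex. The projection $A_X\to A_G$ followed by $\phi$, together with the radial data $(1-v_0)\gamma+v_0\gamma'$, defines a map $\hat G\times\Pair(\R)\to\hat H$. By naturality it restricts to $f$ at $0$ and to $f'$ at $1$. Its restriction to $\hat G\times\Delta[1]$ is a homotopy that is constant on the units.

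Suppose that $\phi$ is invertible. In the notation of the proof of Proposition \ref{prop:target}, a point of $A_G$ with $a_j=0$ for all $j<q$ has $y_q=y_0+\theta_1\cdots\theta_q\,\xi$, where $\xi$ is the tangent vector in $\ker d_{q,0}$ with class $a_q$. Hence the linear part $E_q\to E'_q$ of $\phi$ is the map induced by the differential of $f_q$. These linear parts are isomorphisms, and $\phi_0$ is a diffeomorphism. By Dold--Kan, each $f_n$ has invertible differential along $M$, so it is an isomorphism of germs. The converse follows from functoriality.
\end{proof}

\begin{corollary}\label{cor:class}
For simplicial manifolds $G$ and $H$, the following are equivalent:
\begin{enumerate}[i)]
\item the simplicial germs $\hat G$ and $\hat H$ are isomorphic;
\item there are isomorphisms $\hat G_n\to\hat H_n$ that commute with the faces and degeneracies to infinite order along the units;
\item the higher Lie algebroids $A_G$ and $A_H$ are isomorphic.
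\end{enumerate}
\end{corollary}

\begin{proof}
It only remains to see that ii) implies iii). For $z\in A_G(T)$, the simplex $z(\theta_0,\dots,\theta_q)$ lies in $M$ modulo the nilpotent ideal generated by the $\theta_i-\theta_0$. Maps that agree to infinite order along $M$ therefore have the same composite with it. So the maps in ii) induce an equivariant isomorphism of functors $A_G\to A_H$.
\end{proof}

For instance, any two simplicial manifolds that differentiate to the dg manifold of a given Courant algebroid are isomorphic near their units.

\section{A monodromy principle}

We define source connectivity, and show that under this hypothesis a map from a higher Lie groupoid to a truncated stack is equivalent to its germ. This is an analogue for germs of the integration criterion in \cite{nu}, and its proof uses the d\'ecalage, as the van Est theorem of \cite{cdh} does.

\medskip

The {\bf d\'ecalage} of a higher Lie groupoid $G$ is the simplicial manifold $(\Dec G)_n=G_{n+1}$, with the faces and degeneracies of index at most $n$. The last face defines a simplicial map $\pi:\Dec G\to G$. Its relative horn maps are horn maps of $G$, hence surjective submersions.

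\begin{definition}
The {\bf source fiber} at $x\in M$ is the simplicial manifold $G^x=\pi^{-1}(x)$. We say that $G$ is {\bf source $N$-connected} if $\hocolim G^x$ is $N$-connected for every $x$.
\end{definition}

For a Lie groupoid, $G^x$ is the usual source fiber, seen as a constant simplicial manifold.

We model stacks by simplicial sheaves on the site of manifolds, with the injective local model structure \cite{ja}. If $Y$ is fibrant, then $Y(-)$ takes monomorphisms of sheaves to Kan fibrations, and the space of maps of stacks from $G$ to $Y$ is
$$\Map(G,Y)=\Tot Y(G_\bullet)\simeq\holim Y(G_\bullet).$$
For a closed subset $S$ of a manifold $W$, we write $Y(W,S)$ for the colimit of $Y(U)$ over the neighborhoods $U$ of $S$. By paracompactness, these are the sections of the restricted sheaf over $S$. We will use three general facts.

\begin{lemma}\label{lem:soft}
Let $\cS$ be a simplicial sheaf on a closed subset $S$ of a manifold. Suppose that $\cS(Z)\to\cS(Z')$ is a Kan fibration for all compact sets $Z'\subset Z\subset S$. Then $\cS(S)$ computes the derived sections of $\cS$. If the stalks are contractible, every section of $\cS_0$ over a closed subset extends to $S$.
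\end{lemma}

\begin{proof}
The functor $Z\mapsto\cS(Z)$ takes $\emptyset$ to a point and binary unions to homotopy pullbacks, and $\cS(Z)$ is the colimit over the compact neighborhoods of $Z$. By \cite[7.3.4.9]{htt}, for such a functor on a locally compact Hausdorff space, $U\mapsto\holim_{Z\subset U}\cS(Z)$ is a sheaf of spaces. Exhausting $U$ by compact sets gives a tower of fibrations, so this homotopy limit is $\cS(U)$.

On a paracompact space of finite covering dimension, a sheaf of spaces with contractible stalks is terminal \cite[7.2.1.12, 7.2.3.6]{htt}. In that case all the maps $\cS(Z)\to\cS(Z')$ are trivial fibrations, hence surjective. Given a section over a closed set $C$ and an exhaustion $(Z_k)$ of $S$, we extend it successively from $Z_k\cup(C\cap Z_{k+1})$ to $Z_{k+1}$.
\end{proof}

\begin{remark}\label{rmk:yoneda}
Let $W\to W'$ be a map of simplicial objects in a category, such that $\Hom(T,W)\to\Hom(T,W')$ is a weak equivalence for every object $T$. By Yoneda, every presheaf of spaces $\mathcal F$ on that category satisfies $\holim\mathcal F(W')\simeq\holim\mathcal F(W)$. This applies to simplicial homotopy equivalences, and to augmentations with an extra degeneracy.
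\end{remark}

\begin{remark}\label{rmk:sharp}
Given a smooth map $k:S\to W$, write $Y\langle S\to W\rangle$ for the derived sections over $S$ of the inverse image $k^*(Y|_W)$, where $Y|_W$ is the restriction of $Y$ to the open subsets of $W$. It is contravariant in commutative squares. If $k$ is a closed embedding, it is equivalent to $Y(W,S)$ by Lemma \ref{lem:soft}. If $k$ is a submersion, the functor $k^*$ on sheaves of spaces has a left adjoint $k_\sharp$ that commutes with base change \cite[\S3]{vo}. Then
$$Y\langle S\to W\rangle\simeq\Map(k_\sharp(*),Y|_W),$$
and the stalks of $k_\sharp(*)$ are the homotopy types of the fibers of $k$.
\end{remark}

\begin{theorem}\label{thm:mono}
Let $G$ be a source $N$-connected higher Lie groupoid, and let $Y$ be fibrant and $N$-truncated. Then the restriction $\Tot Y(G_\bullet)\to\Tot Y(G_\bullet,M)$ is a trivial Kan fibration.
\end{theorem}

\begin{proof}
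The union of the degenerate simplices and a neighborhood of $M$ is a subsheaf of $G_q$. Hence $Y(G_\bullet)\to Y(G_\bullet,M)$ is a Reedy fibration between Reedy fibrant cosimplicial spaces. So the restriction is a Kan fibration, and we must show that it is an equivalence on homotopy limits. We do this in two steps.

\smallskip

{\it Step 1: reduction to the d\'ecalage.} The maps $u_{p+1}^q:G_{p+1}\to G_{p+1+q}$ form a bisimplicial object in the category of smooth maps. The $p$-direction acts on the first $p+1$ vertices, and the $q$-direction acts on the last $q+1$ vertices of the target. The back and front faces give two augmentations, and we obtain a commutative diagram
$$\begin{array}{ccccc}
\holim_qY(G_q)&\to&\holim_{p,q}Y(G_{p+1+q})&\leftarrow&\holim_pY(G_p)\\
\downarrow&&\downarrow&&\downarrow\\
\holim_qY\langle M\to G_q\rangle&\to&\holim_{p,q}Y\langle G_{p+1}\to G_{p+1+q}\rangle&\leftarrow&\holim_pY\langle G_{p+1}\xrightarrow{\pi}G_p\rangle.
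\end{array}$$
The two horizontal maps on the left are equivalences by Remark \ref{rmk:yoneda}, since $u_{p+1}$ is an extra degeneracy for each fixed $q$. The upper right one is an equivalence too, with $u_p$ as an extra degeneracy for each fixed $p$.

For the lower right map, fix $p$. It is then induced by a map of $N$-truncated sheaves on $G_{p+1}$. A homotopy limit of $N$-truncated cosimplicial objects is a finite limit, so we may check it on the stalk at a point $z$. Consider the germs at points
$$(G_{p+1+q},u_{p+1}^qz)\to(G_p,\pi z),\qquad q\geq0.$$
By Remark \ref{rmk:yoneda}, it suffices to see that this augmentation becomes a trivial Kan fibration under $\Hom(T,-)$, for every germ $T$ of a manifold at a point. We must extend a $T$-family of maps $\Delta[p]\star\partial\Delta[q]\to G$ to the join $\Delta[p]\star\Delta[q]$, with a prescribed value at the base point. The missing simplices are added by attaching those that contain the vertex $0$, in order of dimension, along their horns at $0$. Each extension exists because the horn maps are submersions.

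All horizontal maps are thus equivalences, and it is enough to show that the right vertical map is one.

\smallskip

{\it Step 2: using the connectivity.} Let $Z_{p,m}$ consist of the pairs formed by a simplex $g\in G_p$ and a lift $\Delta[p]\times\Delta[m]\to\Dec G$ of the composite $\Delta[p]\times\Delta[m]\to\Delta[p]\to G$. The product $\Delta[p]\times\Delta[m]$ is built from its initial vertex by attaching simplices along horns at that vertex. So $Z_{p,m}$ is a manifold and $k_m:Z_{p,m}\to G_p$ is a submersion.

We have $Z_{\bullet,0}=\Dec G$. A contraction of $\Delta[m]$ shows that $Z_{\bullet,0}\to Z_{\bullet,m}$ is a simplicial homotopy equivalence over $G$. Remarks \ref{rmk:yoneda} and \ref{rmk:sharp} give equivalences under $\holim_pY(G_p)$,
\begin{align*}
\holim_pY\langle G_{p+1}\to G_p\rangle&\simeq\holim_p\holim_mY\langle Z_{p,m}\to G_p\rangle,\\
\holim_mY\langle Z_{p,m}\to G_p\rangle&\simeq\Map\big(\hocolim_m(k_m)_\sharp(*),\,Y|_{G_p}\big).
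\end{align*}
The stalk of $\hocolim_m(k_m)_\sharp(*)$ at $g$ is the homotopy colimit of the fiber $(Z_{p,\bullet})_g$.

Restriction to the vertex $0$ of $\Delta[p]$ gives a map $(Z_{p,\bullet})_g\to G^{x_0(g)}$. It is a local trivial fibration of simplicial sheaves, because $\pi$ is a local Kan fibration and the inclusions
$$(\Delta[p]\times\partial\Delta[m])\cup(\{0\}\times\Delta[m])\subset\Delta[p]\times\Delta[m]$$
are anodyne. The homotopy type of manifolds satisfies descent for hypercovers \cite{di}, so this map is an equivalence on homotopy colimits. The stalks are therefore $N$-connected, and the $N$-truncation of $\hocolim_m(k_m)_\sharp(*)$ is terminal. Since $Y$ is $N$-truncated, the last mapping space is $Y(G_p)$, as required.
\end{proof}

\section{From germs to hypercovers}

The previous section extends a local morphism to a map of stacks. We now realize that map by smooth simplicial maps without changing its germ, and finish the proof of the Main Theorem.

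\medskip

Write $\partial G_n=\Hom(\partial\Delta[n],G)$. A simplicial map $G'\to G$ is an {\bf \'etale hypercover} if each $G'_n\to G_n\times_{\partial G_n}\partial G'_n$ is a surjective local diffeomorphism. By induction, the targets are manifolds \'etale over $G_n$. Such a map is an equivalence of stacks, and $G'$ is a higher Lie groupoid if $G$ is. We call it {\bf unital} if $G'_0=G_0$. In that case $\hat G'=\hat G$, and hence $A_{G'}=A_G$.

\begin{proposition}\label{prop:strict}
Let $H$ be a higher Lie groupoid with a fibrant replacement $j:H\to Y$. Let $\Psi:G\to Y$ be a simplicial map whose germ is $jf$, for a local morphism $f$. Then there are a unital \'etale hypercover $G'\to G$ and a simplicial map $F:G'\to H$ with germ $f$, such that $jF$ is homotopic to the pullback of $\Psi$.
\end{proposition}

\begin{proof}
Let $H'=H\times_YY^{\Delta[1]}$. The map $H'\to H\times Y$ is an injective fibration, and the endpoint map $H'\to Y$ is a local weak equivalence. We construct $G'$ by induction on the dimension, together with a lift $G'\to H'$ of $\Psi$ that near $M$ is given by $f$ and the constant path. This prescribes the lift on $G'_0=M$.

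Suppose that both are defined below dimension $n$. Put $W_k=G'_k$ for $k<n$ and $W_n=G_n\times_{\partial G_n}\partial G'_n$. These form an $n$-truncated simplicial manifold. Let $K_k\subset W_k$ be the subsheaf of degenerate simplices, and let $|K_k|$ be the underlying closed set. For compact $Z\subset W_k$, set
$$\cA(Z)=H'(W_k,Z),\qquad\cB(Z)=H'(K_k,Z)\times_{Y(K_k,Z)}Y(W_k,Z),$$
where $(K_k,Z)$ indicates the colimit over the intersections of $K_k$ with the neighborhoods of $Z$.

\smallskip

{\it Claim 1: for compact $Z'\subset Z\subset|K_k|$, the map $\cA(Z)\to\cB(Z)\times_{\cB(Z')}\cA(Z')$ is a Kan fibration.} Since $H'\to H\times Y$ is an injective fibration, it is enough to show that
$$H(W_k,Z)\to H(K_k,Z)\times_{H(K_k,Z')}H(W_k,Z')$$
is a Kan fibration. A lifting problem against a horn gives a submersion $R\to U$ over a neighborhood $U$ of $Z$, pulled back from a horn map of $H$. It comes with compatible sections over $K_k\cap U$ and over a neighborhood of $Z'$, which we must extend near $Z$.

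Embed $R$ in $U\times\R^l$ as a fiberwise neighborhood retract. By Lemma \ref{lem:extend} and a cutoff function, the first section extends near $Z$ as an $\R^l$-valued function. Use a partition of unity to make it equal to the second section near $Z'$. This does not change it on $K_k$. Near $Z$ it takes values in the domain of the retraction, and retracting gives the extension.

\smallskip

{\it Claim 2: for every point $x\in W_k$, the map $\cA(x)\to\cB(x)$ is a trivial Kan fibration.} It is a fibration by Claim 1 if $x\in|K_k|$, and otherwise because the stalks of $H$ are Kan complexes. We now use induction on $k$. The space $H'(K_k,x)$ is the limit of the stalks $H'(W_l,y)$, over all the ways of writing $x$ as a degeneracy of some $y\in W_l$ with $l<k$, and the same holds for $Y$. The relative matching maps between these two diagrams are the maps $\cA(y)\to\cB(y)$. By induction $H'(K_k,x)\to Y(K_k,x)$ is a trivial fibration, and so is its base change $\cB(x)\to Y(W_k,x)$. The composite $\cA(x)\to Y(W_k,x)$ is a weak equivalence, and the claim follows.

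\smallskip

Now take $k=n$. The lift in lower dimensions gives compatible maps $\partial\Delta[n]\to H'(W_n)$ and $\Delta[n]\to H'(K_n)$, both over the simplex $\Delta[n]\to Y(W_n)$ given by $\Psi$. For an open set $U\subset W_n$, let $\cS(U)$ be the simplicial set of maps $\Delta[n]\to H'(U)$ that agree with the restrictions of these three. By Claim 2, the simplicial sheaf $\cS$ has contractible stalks. By Claim 1, its restriction to $|K_n|$ satisfies the hypothesis of Lemma \ref{lem:soft}.

The germ $f_n$ with the constant path is a section of $\cS_0$ over the closed set $M\subset|K_n|$. It therefore extends to $|K_n|$, and so to an open neighborhood $U_0$ of $|K_n|$. Cover the rest of $W_n$ by countably many open sets $U_i$ on which $\cS_0$ has a section. Define $G'_n=\coprod_{i\geq0}U_i$, with the faces of $W_n$ and with the degeneracies landing in $U_0$. The chosen sections extend the lift to dimension $n$, which completes the induction. The two components of the lift are $F$ and the homotopy.
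\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} b)]
The stalks of $H$ have unique horn fillings above dimension $N$, so a fibrant replacement $Y$ is $N$-truncated. By Theorem \ref{thm:mono}, $jf$ is the germ of a simplicial map $\Psi:G\to Y$. Proposition \ref{prop:strict} gives $F:G'\to H$ with germ $f$, and hence $\Lie(F)=\phi$.

Given two integrations of $\phi$ on unital \'etale hypercovers, their germs are homotopic by part a). By Theorem \ref{thm:mono}, the corresponding points of $\Map(G,Y)$ lie in the same component.
\end{proof}

\begin{corollary}
Two source $N$-connected Lie $N$-groupoids with isomorphic higher Lie algebroids present equivalent stacks.
\end{corollary}

\begin{proof}
Their germs are isomorphic by Corollary \ref{cor:class}. By Theorem \ref{thm:mono}, the two stacks corepresent the same functor on $N$-truncated stacks.
\end{proof}

\begin{example}\label{ex:sharp}
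\leavevmode
\begin{enumerate}[a)]
\item Let $N\geq1$, let $G$ be the pair groupoid of $S^N$, and let $H=K(\R,N)$. Then $G$ is source $(N-1)$-connected, and a volume form is a morphism $T[1]S^N\to\R[N]$. An integration would be a smooth real $N$-cocycle on a hypercover of $G$. The stack of $G$ is a point, so this cocycle would be a coboundary, and its derivative would be exact. Hence the volume form has no global integration.
\item Let $G=SU(2)$, which is $2$-connected. Let $H\to G$ be the unital \'etale hypercover where $H_1$ is the disjoint union of a cover of $G$ by proper open subsets, and $H_n=G_n\times_{\partial G_n}\partial H_n$ for $n\geq2$. It is a Lie $2$-groupoid with $A_H=A_G$. A simplicial map $G\to H$ integrating the identity would give a section of $H_1\to G_1$, which is impossible because $G_1$ is connected. So the hypercover in Theorem \ref{thm:main} is needed.
\end{enumerate}
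\end{example}

\section{Further questions}

We end with two problems that our results leave open.

\subsection*{Functoriality}

Once cleavages are chosen, each morphism of higher Lie algebroids has a unique flat integration. Theorem \ref{thm:main} shows that this assignment preserves identities and compositions up to homotopy. We have not shown that it preserves them exactly.

\begin{problem}
Find classes of morphisms and of cleavages for which flat integration is a strict functor. The weakly flat cleavages of \cite{dht} suggest where to look.
\end{problem}

\subsection*{Symplectic normal forms}

Corollary \ref{cor:class} identifies the germs of any two integrations of a Courant algebroid, but it says nothing about their symplectic forms.

\begin{problem}
Given two shifted symplectic higher Lie groupoids with isomorphic infinitesimal data, decide when the radial data can be chosen so that the resulting isomorphism of germs preserves the forms exactly.
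\end{problem}

\end{document}
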